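\documentclass{amsart}

\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pre}{\hat{\C}}
\newcommand{\Kh}{\hat K}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Elt}{\mathsf{Elt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fgp}{\mathrm{fgp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\obar}{\mathbin{\bar\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Bim}{{}_R\M_R}

\begin{document}

\title[Germs and Tannaka duality]{Germs, a lifting lemma and\\ Tannaka duality for bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

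\begin{abstract}
How much category theory is needed to recognize a category of comodules from its fiber functor? We show that for Szlach\'anyi's Representation Theorem for bialgebroids it is enough to know when an element of a filtered colimit is zero. The coaction of any comodule takes its values in germs of linear maps, and coassociativity says that these are germs of comodule maps. The theorem follows from this observation and one cokernel, without comonadicity, localization or sheaves. The sheaf theoretic form of the theorem is deduced afterwards, and the Reconstruction Theorem is included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a ring $R$ and a strong monoidal additive functor $F$ from a small additive monoidal category $\C$ to $R$-bimodules, with values that are finitely generated projective (f.g.\ projective) on the right. The matrix coefficients of $F$ form a bialgebroid $H$, and $F$ lifts to the category $\M^H_\fgp$ of $H$-comodules that are f.g.\ projective over $R$:
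\[
\begin{CD}
\C @>K>> \M^H_\fgp\\
@| @VV{\text{forget}}V\\
\C @>F>> \Bim
\end{CD}
\]
A Representation Theorem gives conditions on $F$ under which $K$ is an equivalence.

For abelian $\C$ such theorems are due to Saavedra Rivano \cite{Saavedra} and Deligne \cite{Deligne}, and over a non-commutative base to Brugui\`eres \cite{Brugi} and Ph\`ung H\^o Hai \cite{Phung}. Szlach\'anyi \cite[Theorems 6.6 and 6.8]{Sz} found conditions that do not require $\C$ to be abelian. Sch\"appi \cite{Sch1,Sch2} proved closely related recognition theorems for enriched categories. Both authors extend $F$ to presheaves, analyse a comparison functor to comodules, and then return to $\C$.

Our aim is a proof of Szlach\'anyi's theorem that works directly with elements. Since $F$ is flat, for a right $R$-module $N$ every element of $N\ot_R H$ is the \emph{germ} $[\ph,x]$ of a linear map $\ph:FC\to N$ at a point $x\in FC$. If $m$ is an element of a comodule $M$ and its coaction is $[\ph,x]$, then the counit axiom says that $\ph(x)=m$. Coassociativity says that $\ph$ is a comodule map ``near $x$''. So $m$ comes from an object of $\C$. It follows that every surjection from some $KA$ onto an object of $\M^H_\fgp$ comes from a cokernel in $\C$. This one fact makes $K$ essentially surjective and, when applied to the graph of a comodule map, full.

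The theorem and most ingredients of the proof are known; their sources are given in Subsection \ref{ss: compare}. What we offer is the shorter route between them.

\subsection{The outline of the paper}

Section \ref{sec: coring} constructs the coring $H$ and proves the lifting lemma. Section \ref{sec: bgd} adds the multiplication. Section \ref{sec: rep} proves the Representation Theorem (Theorem \ref{thm: rep}), its version with sheaves (Theorem \ref{thm: sheaves}) and the converse (Theorem \ref{thm: reco}). The equivalence of categories itself uses only Section \ref{sec: coring} and Proposition \ref{pro: rep}. No result of \cite{Sz} is assumed.

\subsection{On notation and terminology}

Throughout, $\C$ is a small additive category and $\M_R$ is the category of right $R$-modules. Linear means right $R$-linear. A linear map $u$ is \emph{von Neumann regular} if $uvu=u$ for some linear $v$. A presheaf is an additive functor $U:\C^\op\to\Ab$, and we write $u\cdot a$ for $Ua(u)$. Presheaves form a category $\Pre$, with Yoneda embedding $Y:\C\to\Pre$.

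\subsubsection{Flat functors}
The category $\Elt F$ of an additive functor $F:\C\to\M_R$ has as objects the pairs $(C,x)$ with $x\in FC$. An arrow $(A,z)\to(C,x)$ is an arrow $a:A\to C$ with $Fa(z)=x$. The functor is \emph{flat} if $\Elt F$ is cofiltered. As $\C$ has direct sums, this amounts to the following: whenever $Fb(x)=0$, there are $a$ and $z$ with $ba=0$ and $x=Fa(z)$.

\subsubsection{Bialgebroids and their comodules}\label{sss: bgd}
A (right) \emph{$R$-bialgebroid} \cite[Definition 3.1]{Bohm} is a ring $H$ with ring maps $s:R\to H$ and $t:R^\op\to H$ whose images commute, and with an $R$-coring structure $(\Delta,\eps)$ on the bimodule $r\cdot h\cdot r'=h\,t(r)s(r')$. We write $N\obar H$ for $N\ot_RH$ formed with this left action, and $\Delta h=h_1\obar h_2$. The axioms are
\begin{gather}
s(r)h_1\obar h_2=h_1\obar t(r)h_2,\label{B1}\\
\Delta(1)=1\obar1,\qquad \Delta(hh')=h_1h'_1\obar h_2h'_2,\label{B2}\\
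\eps(1)=1,\qquad \eps\bigl(s(\eps h)h'\bigr)=\eps(hh')=\eps\bigl(t(\eps h)h'\bigr).\label{B3}
\end{gather}
The category $\M^H$ consists of the right comodules of the coring, with coactions $\delta m=m_0\obar m_1$. It is monoidal in the following standard way \cite[\S\S1.4, 1.7]{Phung}. A comodule is a bimodule, with $rm=m_0\,\eps(s(r)m_1)$, and comodule maps are bimodule maps. The product of $M$ and $N$ is $M\ot_RN$ with coaction $m\ot n\mapsto(m_0\ot n_0)\obar m_1n_1$. The unit is $R$ with coaction $r\mapsto1\obar s(r)$. The forgetful functor to $\Bim$ is strict monoidal.

Colimits in $\M^H$ are computed in $\M_R$, and so are kernels if $H$ is flat as a left $R$-module \cite[\S18]{BW}.

\section{The coring of a flat functor}\label{sec: coring}

In this section $F:\C\to\M_R$ is a flat additive functor with f.g.\ projective values.

\subsection{Germs}

For a presheaf $U$ form the filtered colimit of abelian groups
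\[
U\ot_\C F:=\varinjlim_{(C,x)\in(\Elt F)^\op}UC .
\]
The class of $u\in UC$ at the index $(C,x)$ is written $[u,x]$ and called the \emph{germ} of $u$ at $x$. It is additive in $u$. By the usual description of filtered colimits, every element is a germ, and
\begin{gather}
[u,Fa(z)]=[u\cdot a,z],\label{move}\\
[u,x]=0\iff x=Fa(z)\text{ and }u\cdot a=0\text{ for some }a,z.\label{zero}
\end{gather}
Any expression in $(u,x)$ that is additive in $u$ and respects \eqref{move} defines an additive map on $U\ot_\C F$.

Germs are additive in $x$ as well. Indeed, with $p_1,p_2:C\oplus C\to C$ the projections and $w=(x,y)\in F(C\oplus C)$,
\[
[u,x+y]=[u\cdot(p_1+p_2),w]=[u\cdot p_1,w]+[u\cdot p_2,w]=[u,x]+[u,y].
\]
So $[u,x]r:=[u,xr]$ makes $U\ot_\C F$ a right $R$-module, and $[u,-]:FC\to U\ot_\C F$ is a linear map.

\subsection{The coring $H$ and the functor $K$}

For $N\in\M_R$ put $QN:=\Hom_R(F-,N)\ot_\C F$, so that $Q\psi[\ph,x]=[\psi\ph,x]$. Define natural linear maps
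\begin{align*}
\eps&:QN\to N, & [\ph,x]&\mapsto\ph(x),\\
\delta&:U\ot_\C F\to Q(U\ot_\C F), & [u,x]&\mapsto\bigl[\,[u,-],x\,\bigr],
\end{align*}
and let $\Delta:QN\to QQN$ be the case $U=\Hom_R(F-,N)$ of $\delta$. Plainly $\eps\delta=\id$ and $Q\eps\circ\Delta=\id$. Both $Q\delta\circ\delta$ and $\Delta\circ\delta$ send $[u,x]$ to the germ at $x$ of the map $y\mapsto[[u,-],y]$. Hence $Q$ is a comonad and $\Kh U:=(U\ot_\C F,\delta)$ is a $Q$-comodule.

Let $H:=QR$, with left action $r[f,x]=[rf,x]$. It is a filtered colimit of the projective left modules $\Hom_R(FC,R)$, so \emph{$H$ is flat as a left $R$-module}. The colimit of the canonical bijections $N\ot_R\Hom_R(FC,R)\to\Hom_R(FC,N)$ is a natural isomorphism
\begin{equation}\label{QH}
N\obar H\cong QN,\qquad n\obar[f,x]\mapsto[nf(-),x].
\end{equation}
Its inverse is $[\ph,x]\mapsto\sum_i\ph(e_i)\obar[e^i,x]$, where $e_i\in FC$ and $e^i:FC\to R$ are dual bases. Under \eqref{QH} the structure maps of $Q$ are obtained by tensoring $N$ with
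\begin{equation}\label{coring}
\Delta[f,x]=\sum_i[f,e_i]\obar[e^i,x],\qquad \eps[f,x]=f(x).
\end{equation}
Thus $H$ is an $R$-coring and $Q$-comodules are the same as $H$-comodules.

The map $[a,x]\mapsto Fa(x)$ identifies $YC\ot_\C F$ with $FC$; its inverse is $x\mapsto[\id_C,x]$. So $F$ lifts to a functor $K\cong\Kh Y:\C\to\M^H_\fgp$, where $KC$ is $FC$ with coaction
\begin{equation}\label{K}
\delta(x)=[\id_{FC},x]=\sum_ie_i\obar[e^i,x].
\end{equation}
In particular, a linear map $\ph$ from $KC$ to a comodule $M$ is a comodule map exactly when
\begin{equation}\label{colinear}
\delta\ph(x)=[\ph,x]\qquad\text{for all }x\in FC.
\end{equation}

\subsection{The lifting lemma}

\begin{lem}\label{lem: lift}
Let $M$ be any $H$-comodule.
\begin{enumerate}
\item Each finite subset of $M$ lies in the image of a comodule map $KC\to M$.
\item If $\ph:KC\to M$ is a comodule map, each finite subset of $\ker\ph$ lies in the image of some $Fa$ with $\ph\circ Fa=0$.
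\end{enumerate}
\end{lem}

\begin{proof}
By taking direct sums we need only treat one element.

(1) Let $m\in M$ and write $\delta m=[\ph,x]$ with $\ph:FC\to M$ linear. Coassociativity at $m$ reads
\[
[\delta\ph,x]=\bigl[\,[\ph,-],x\,\bigr].
\]
By \eqref{zero}, applied to the difference, $x=Fa(z)$ for an arrow $a$ such that
\[
\delta\ph\circ Fa=[\ph,Fa(-)]=[\ph\circ Fa,-].
\]
By \eqref{colinear}, $\ph\circ Fa$ is a comodule map. It sends $z$ to $\ph(x)=\eps\delta m=m$.

(2) If $\ph(x)=0$, then $[\ph,x]=0$ by \eqref{colinear}. Now use \eqref{zero}.
\end{proof}

\section{The multiplication of germs}\label{sec: bgd}

Now let $\C$ be monoidal, with a product that is additive in each variable. Let $F:\C\to\Bim$ be strong monoidal, and assume that as a functor to $\M_R$ it is as in Section \ref{sec: coring}. We identify $F(B\ot C)$ with $FB\ot_RFC$ and $FI$ with $R$. The coherence isomorphisms of $\C$ can be ignored, because $F$ takes them to those of $\Bim$ and germs are invariant under isomorphisms by \eqref{move}.

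For linear $f:FB\to R$ and $g:FC\to R$ define a linear map $f*g:FB\ot_RFC\to R$ by $(f*g)(x\ot y)=g(f(x)y)$. Put
\begin{equation}\label{mult}
[f,x][g,y]:=[f*g,x\ot y],\qquad s(r):=[\id_R,r],\qquad t(r):=[r\id_R,1].
\end{equation}

\begin{pro}\label{pro: bgd}
These formulas make the coring $H$ an $R$-bialgebroid. The functor $K:\C\to\M^H$ is strong monoidal, and its composite with the forgetful functor to $\Bim$ is the monoidal functor $F$.
\end{pro}

\begin{proof}
The operation $*$ is biadditive and associative, and $(f*g)\circ F(a\ot b)=(f\circ Fa)*(g\circ Fb)$. So the product is well defined, biadditive and associative. Directly from \eqref{mult},
\begin{equation}\label{four}
\begin{aligned}
s(r)[f,x]&=[f,rx], &\qquad [f,x]s(r)&=[f,xr],\\
t(r)[f,x]&=[f(r\,-),x], & [f,x]t(r)&=[rf,x].
\end{aligned}
\end{equation}
Hence $s(1)=t(1)$ is a unit, $s$ and $t$ are ring maps from $R$ and $R^\op$ with commuting images, and they induce the bimodule structure of the coring.

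Let $h=[f,x]$ and $h'=[g,y]$. Under \eqref{QH}, both sides of \eqref{B1} become the germ at $x$ of $z\mapsto[f,rz]$. The three terms in the second part of \eqref{B3} all equal $g(f(x)y)$. The equations for $\Delta(1)$ and $\eps(1)$ are immediate from \eqref{coring}. If $e_i,e^i$ and $d_j,d^j$ are dual bases of $FB$ and $FC$, then $e_i\ot d_j$, $e^i*d^j$ are dual bases of $FB\ot_RFC$. Therefore
\begin{align*}
\Delta(hh')&=\sum_{i,j}[f,e_i][g,d_j]\obar[e^i,x][d^j,y],\\
\delta(x\ot y)&=\sum_{i,j}(e_i\ot d_j)\obar[e^i,x][d^j,y].
\end{align*}
The first line completes \eqref{B2}, so $H$ is a bialgebroid.

The left action that $KC$ carries as a comodule is the original one, since $\sum_ie_i\,\eps(s(r)[e^i,x])=\sum_ie_i\,e^i(rx)=rx$. The second line above now says that $K(B\ot C)=KB\ot_RKC$ as comodules. By \eqref{K}, $KI$ has coaction $r\mapsto1\obar s(r)$. Thus the structure maps of $F$ are isomorphisms of comodules, which proves the remaining claims.
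\end{proof}

\section{The representation theorem}\label{sec: rep}

\subsection{The case of corings}

Consider the following conditions on an additive functor $F:\C\to\M_R$.
\begin{enumerate}
\item[(F1)] Every $FC$ is f.g.\ projective.
\item[(F2)] $F$ is flat.
\item[(F3)] $F$ reflects isomorphisms.
\item[(F4)] If $Fb$ is von Neumann regular, then $b$ has a cokernel and $F$ preserves it.
\end{enumerate}

\begin{pro}\label{pro: rep}
If $F$ satisfies \textup{(F1)--(F4)}, then $K:\C\to\M^H_\fgp$ is an equivalence.
\end{pro}

\begin{proof}
We first show:
\begin{itemize}
\item[$(*)$] \emph{Every surjective comodule map $p:KA\to M$ with $M\in\M^H_\fgp$ has the form $\theta\circ Kc$, with $c$ an arrow of $\C$ and $\theta$ an isomorphism of comodules.}
\end{itemize}
As $M$ is projective, $\ker p$ is a direct summand of $FA$, hence f.g.\ projective. By Lemma \ref{lem: lift}(2) it is the image of some $Fb$. Then $Fb$ is a split surjection onto a direct summand, so it is von Neumann regular. Let $c$ be the cokernel of $b$ given by (F4). The surjections $Fc$ and $p$ have the same kernel, so $p=\theta\circ Fc$ for a linear bijection $\theta$. Since $p$ and $Fc$ are comodule maps, $\delta\theta$ and $Q\theta\circ\delta$ agree after composition with the surjection $Fc$. So $\theta$ is a comodule map, and $(*)$ is proved.

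\emph{$K$ is essentially surjective.} By Lemma \ref{lem: lift}(1), each $M\in\M^H_\fgp$ receives a surjection from some $KA$. Apply $(*)$.

\emph{$K$ is full.} Given $\ph:KB\to KC$, apply $(*)$ to the surjection $(\ph,\id):K(B\oplus C)\to KC$. We get $c=(c_1,c_2)$ with $\theta\circ Kc_1=\ph$ and $\theta\circ Kc_2=\id$. By (F3), $c_2$ is invertible, and $\ph=K(c_2^{-1}c_1)$.

\emph{$K$ is faithful.} If $Fb=0$, then by (F4) $b$ has a cokernel $c$ with $Fc$ invertible. By (F3), $c$ is invertible, and $cb=0$ gives $b=0$.
\end{proof}

\subsection{Fiber functors}

A monoidal additive functor $\mathbf F:\C\to\Ab$ lifts canonically to a monoidal functor $F:\C\to\Bim$, where $R$ is the ring $\mathbf FI$. It is called \emph{essentially strong} if $F$ is strong monoidal.

\begin{defi}[{\cite[Definition 6.5]{Sz}}]\label{def: fiber}
A \emph{fiber functor} on a small additive monoidal category $\C$ is an essentially strong monoidal additive functor $\mathbf F:\C\to\Ab$ such that $F$, regarded as a functor to $\M_R$, satisfies (F1)--(F4) and
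\begin{enumerate}
\item[(F5)] $F$ is faithful;
\item[(F6)] if $Fb$ is surjective, then $b$ has a kernel.
\end{enumerate}
\end{defi}

\begin{thm}[Representation Theorem]\label{thm: rep}
For every fiber functor $\mathbf F:\C\to\Ab$ there are a bialgebroid $H$ over $R=\mathbf FI$ and a monoidal equivalence $K:\C\to\M^H_\fgp$ such that $\mathbf F$, as a monoidal functor, is $K$ followed by the forgetful functor. Moreover, $H$ is flat as a left $R$-module and $\M^H_\fgp$ generates $\M^H$. Conditions \textup{(F5)} and \textup{(F6)} may be omitted from the hypothesis.
\end{thm}

\begin{proof}
Proposition \ref{pro: bgd} gives the bialgebroid and the strong monoidal lift $K$ of $F$. By Proposition \ref{pro: rep}, $K$ is an equivalence. Flatness of $H$ was noted before \eqref{QH}, and generation is Lemma \ref{lem: lift}(1).
\end{proof}

\subsection{Comodules as sheaves}

We turn to the additional assertions of \cite[Theorem 6.8]{Sz}, keeping the hypotheses of Theorem \ref{thm: rep}.

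Filtered colimits are exact, so $\Kh:\Pre\to\M^H$ is exact. Call a sieve $S\subset YC$, that is, an additive subfunctor, \emph{covering} if every $x\in FC$ is of the form $Fa(z)$ with $a\in S$. Equivalently, $\Kh$ inverts the inclusion $S\to YC$. Covering sieves form a Grothendieck topology. Indeed, $YC$ covers; pullbacks of covering sieves cover because $\Kh$ is exact; and the transitivity axiom follows by lifting $x$ twice. Let $\Sh\subset\Pre$ be the full subcategory of \emph{sheaves}, the presheaves $U$ for which every map from a covering sieve $S\subset YC$ to $U$ extends uniquely to $YC$.

\begin{lem}\label{lem: L}
The functor $\Kh$ has the fully faithful right adjoint $LM=\M^H(K-,M)$. A presheaf $U$ is a sheaf if and only if the unit $\nu_U:U\to L\Kh U$ is invertible.
\end{lem}

\begin{proof}
Linear maps $\alpha:U\ot_\C F\to M$ correspond to maps of presheaves $U\to\Hom_R(F-,M)$, by $u\mapsto\alpha[u,-]$. By \eqref{colinear}, $\alpha$ is a comodule map exactly when all the $\alpha[u,-]$ are. This is the adjunction. Its counit $[\ph,x]\mapsto\ph(x)$ is surjective by Lemma \ref{lem: lift}(1) and injective by Lemma \ref{lem: lift}(2). Hence $L$ is fully faithful and $\Kh\nu$ is invertible.

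Every $LM$ is a sheaf, by adjunction. Conversely, let $U$ be a sheaf. The kernel and the cokernel of $\nu_U$ are killed by $\Kh$. By \eqref{zero}, each of their elements is therefore annihilated by a covering sieve. For the kernel this means that it is zero, so $U\subset L\Kh U$. For the cokernel it means that, given $v\in(L\Kh U)C$, the arrows $a$ with $v\cdot a$ in $U$ form a covering sieve. The map $a\mapsto v\cdot a$ on this sieve extends to some $u\in UC$, and $u=v$ because $L\Kh U$ is a sheaf.
\end{proof}

Give $\Pre$ the Day convolution product $\odot$. We use two general facts.
\begin{enumerate}
\item[(a)] If $\mathcal D$ is a cocomplete monoidal $\Ab$-category whose product preserves colimits in each variable, then the cocontinuous extension $\Pre\to\mathcal D$ of a strong monoidal additive functor $\C\to\mathcal D$ has a strong monoidal structure extending the given one \cite[Theorem 5.1]{IK}.
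\item[(b)] A right adjoint of a strong monoidal functor has a (lax) monoidal structure for which the unit and counit are monoidal \cite{Kelly}.
\end{enumerate}

\begin{thm}\label{thm: sheaves}
In the situation of Theorem \ref{thm: rep} the following hold.
\begin{enumerate}
\item $\Kh:\Pre\to\M^H$ is an exact, strong monoidal left adjoint, and $\Kh Y\cong K$ as monoidal functors.
\item $T=L\Kh$ is a left exact, idempotent, monoidal monad on $\Pre$ whose category of modules is $\Sh$. It inverts all arrows $U\odot\nu_V$ and $\nu_U\odot V$; that is, the topology is monoidal in the sense of \cite{Sz}.
\item $\Sh$ is monoidal with product $T(U\odot V)$, and $\Kh$ restricts to a monoidal equivalence $\Sh\simeq\M^H$.
\item $Y$ factors, as a monoidal functor, through a fully faithful strong monoidal functor $\C\to\Sh$. The equivalence in \textup{(3)} carries this functor to $K$.
\end{enumerate}
\end{thm}

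\begin{proof}
(1) Colimits in $\M^H$ are computed on underlying modules, so $\ot_R$ preserves them in each variable. Apply Lemma \ref{lem: L}, Proposition \ref{pro: bgd} and (a).

(2) The first sentence follows from (1), Lemma \ref{lem: L} and (b). The strong monoidal functor $\Kh$ inverts identities and the components of $\nu$, so it inverts their products.

(3) By Lemma \ref{lem: L}, $\Kh$ and $L$ are inverse equivalences between $\Sh$ and $\M^H$. Transport the monoidal structure along them. The product of two sheaves is then $L(\Kh U\ot_R\Kh V)\cong T(U\odot V)$, and the reflection $T:\Pre\to\Sh$ is strong monoidal.

(4) The monoidal transformation $\nu Y:Y\to L\Kh Y\cong LK$ is given by $a\mapsto Ka$. It is invertible since $K$ is fully faithful. So $Y$ takes values in $\Sh$, and there it is isomorphic to the composite of $K$ with the monoidal equivalence $L:\M^H\to\Sh$.
\end{proof}

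Here the inclusion $\Sh\subset\Pre$ carries the lax monoidal structure coming from (b). The statement of \cite[Theorem 6.8]{Sz} calls it strong. This is a slip, as the proof of Lemma 5.9 of that paper points out that it is not.

\subsection{The reconstruction theorem}

For completeness we add the converse \cite[Proposition 6.9, Theorem 6.10]{Sz}. The argument is essentially Szlach\'anyi's, written with germs.

\begin{thm}\label{thm: reco}
Let $J$ be an $R$-bialgebroid that is flat as a left $R$-module, and suppose that $\C=\M^J_\fgp$ generates $\M^J$. Then the forgetful functor on the essentially small category $\C$ is a fiber functor with base ring $R$, and its bialgebroid $H$ is isomorphic to $J$.
\end{thm}

\begin{proof}
The forgetful functor to $\Bim$ is strict monoidal, and (F1), (F3), (F5) are clear. The kernel and cokernel of a von Neumann regular map of f.g.\ projective modules are f.g.\ projective. This gives (F4), and also (F6), since a surjection onto a projective module splits. By generation, every element of a $J$-comodule lies in the image of a comodule map from an object of $\C$. Applied to kernels, this gives (F2).

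For $P\in\C$, the formula $\tilde f(x)=f(x_0)\cdot x_1$ defines a natural bijection $f\mapsto\tilde f$ from $\Hom_R(P,R)$ to $\M^J(P,J)$, whose inverse is composition with $\eps$. Define a bimodule map $n:H\to J$ by $n[f,x]=\tilde f(x)$. Generation of $J$ makes $n$ surjective. If $\tilde f(x)=0$, generation of $\ker\tilde f$ gives an arrow $a$ of $\C$ with $x$ in its image and $\tilde fa=0$. Then $fa=0$, so $[f,x]=0$. Thus $n$ is bijective.

It is a coring map, since $\eps\tilde f(x)=f(x)$ and
\[
\Delta\tilde f(x)=\tilde f(x_0)\obar x_1=\sum_in[f,e_i]\obar n[e^i,x].
\]
It preserves $s$ and $t$ by \eqref{mult}. Finally, the left action on the comodule $J$ is multiplication by $s(r)$, by \eqref{B1} and \eqref{B3}. So $x\ot y\mapsto\tilde f(x)\tilde g(y)$ is well defined, and it is a comodule map by \eqref{B2}. By \eqref{B3} its composite with $\eps$ is $f*g$. Hence it equals $\widetilde{f*g}$, which says that $n$ is multiplicative.
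\end{proof}

\subsection{Szlach\'anyi's and Sch\"appi's proofs}\label{ss: compare}

The proof in \cite{Sz} extends $F$ to $\Pre$ and builds two comonads, one on $\Bim$ and one on $\M_R$, whose comodule categories are shown to agree. It then constructs the right adjoint of the comparison functor, identifies comodules with sheaves, and finds a criterion for representable presheaves to be sheaves. The Representation Theorem is derived from these results. The recognition theorems in \cite{Sch1,Sch2} are obtained from Beck's theorem in an enriched setting, and cover many base categories that we do not treat. The later proof for abelian symmetric monoidal categories in \cite{Sch3} uses ind-objects, Beck's theorem and a density theorem of Day and Street. In our proof of Theorem \ref{thm: rep}, Lemma \ref{lem: lift} and the statement $(*)$ take the place of all these tools.

The following ingredients are borrowed. The coring \eqref{coring} is the usual coend, or infinite comatrix coring \cite{Deligne,EG}. The multiplication \eqref{mult} is that of \cite{Phung} and \cite[Proposition 5.14]{Sz}. The description of $U\ot_\C F$ as a filtered colimit is classical, and \cite[Proposition 5.10]{Sz} uses it to describe comodule maps $KB\to KC$. Presenting a comodule as the cokernel of a von Neumann regular arrow is the last step of \cite[Proposition 6.3]{Sz}. Replacing a map by its graph is a familiar device in Tannaka theory. Condition (F6) is already absent from Sch\"appi's theorems, and so is (F5) in \cite{Sch1}, under a stronger assumption on colimits.

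Lemma \ref{lem: lift} is an elementwise form of the step in Beck's theorem that shows the counit of the comparison adjunction to be invertible. Its two parts resemble the conditions in Lowen's generalization of the Gabriel--Popescu theorem \cite{Lowen}. The saving comes from reading the lemma off the comodule axioms before any adjunction is set up, and from deriving both fullness and essential surjectivity from $(*)$.

\end{document}
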